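# The J-equation of Poincaré type on the complement of a normal crossing divisor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a divisor with simple normal crossings in a compact Kähler manifold $X$, and let $\chi$ be a Poincaré type metric on $X\setminus D$ which is asymptotically a product. We prove that the J-equation for $\chi$ has a solution of Poincaré type if and only if the Lejmi–Székelyhidi inequalities hold on $X$ and on every stratum of $D$. We also determine the potential of the solution at the crossings, up to a bounded error. In general the solution is not asymptotically a product there.

## Introduction

Let $X$ be a compact connected Kähler manifold of dimension $n$, with Kähler classes $\alpha$ and $\beta$. For an irreducible subvariety $V$ of dimension $p$, set
$$c_V=p\,\frac{\beta\cdot\alpha^{p-1}\cdot V}{\alpha^p\cdot V},\qquad c=c_X,$$
with $c_V=0$ for a point. Given a Kähler metric $\chi\in\beta$, the J-equation of Donaldson [Do] and X. X. Chen [ChX] asks for a Kähler metric $\omega\in\alpha$ such that
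$$\operatorname{tr}_\omega\chi=c.\tag{J}$$
Call a connected submanifold $Y$ *stable* if $c_V<c_Y$ for all irreducible subvarieties $V\subsetneq Y$. Song and Weinkove [SW] characterized the solvability of (J) by a pointwise cone condition. Lejmi and Székelyhidi [LS] conjectured that it is equivalent to the stability of $X$. After work of Collins–Székelyhidi [CS], G. Chen [ChG] and Datar–Pingali [DP], this was proved by Song [So], for every Kähler metric $\chi\in\beta$.

X. X. Chen and Y. Xu [CX] recently studied (J) for metrics with cusps along a normal crossing divisor $D$. They prove that a solution exists if and only if some Poincaré type metric satisfies the cone condition and already solves (J) up to an error decaying along $D$. L. Zhang [Zh] extended this to Hessian quotient equations. Chen and Xu construct such a metric when $X$ is a surface and $D$ is smooth. For smooth $D$ and asymptotically product $\chi$, they also show that a solution is asymptotically a product and induces a solution on $D$. They note that the behaviour at crossings is unknown, and expect their asymptotic theorem to extend to that case. Here we give a numerical criterion in all dimensions, crossings included, and determine that behaviour.

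Write $D=\sum_{j=1}^ND_j$, where the $D_j$ are smooth and cross normally. For the sake of inductions we allow $D_j$ to be disconnected or empty. Put $X^\circ=X\setminus D$ and $dd^c=i\partial\bar\partial$. Choose defining sections $\sigma_j$ and Hermitian metrics such that $\rho_j=-\log|\sigma_j|^2\ge e$, and set
$$t_j=\log\rho_j,\qquad t=\sum_j t_j,\qquad\rho=\sum_j\rho_j .$$
Fix a Kähler form $\omega_0\in\alpha$. For large $\lambda$, the form $\omega_0-\sum dd^c\log(\lambda+\rho_j)$ is a complete Kähler metric on $X^\circ$, the *model metric*. We denote by $C_b^\infty$ the tensors whose covariant derivatives of all orders $\ge0$ are bounded for this metric. Following Auvray [Au1], a metric $\omega=\omega_0+dd^cu$ on $X^\circ$ is *of Poincaré type in $\alpha$*, written $\omega\in\mathcal P_\alpha$, if $du\in C_b^\infty$ and $\omega$ is uniformly equivalent to the model. Then $u=O(t)$.

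A polydisc chart is *adapted* if each $D_j$ meeting it is a coordinate hyperplane $\{z_j=0\}$. We write $\pi_j$ for the projection onto that hyperplane.

**Definition.** A metric $\chi\in\mathcal P_\beta$ is *split* if
$$\chi=\chi_0+dd^c\Big(w-\sum_j b_jt_j\Big).$$
Here $\chi_0\in\beta$ is smooth on $X$, the $b_j$ are positive constants, and $w\in C_b^\infty\cap C^0(X)$ satisfies $|w-w\circ\pi_j|\le C\big|\log|z_j|\big|^{-\gamma}$ in adapted charts, for some $\gamma>0$.

For instance, all Poincaré type metrics $\chi_0-\sum b_jdd^c\log(\lambda+\rho_j)$ are split. The *strata* of $(X,D)$ are the connected components $Y$ of the intersections $\bigcap_{i\in I}D_i$, including $X$ itself for $I=\emptyset$.

**Theorem 1.** *Let $\chi\in\mathcal P_\beta$ be split. The following are equivalent:*

1. *equation (J) has a solution $\omega\in\mathcal P_\alpha$;*
2. *every stratum of $(X,D)$ is stable;*
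3. *on every stratum, the smooth J-equation for the restricted classes is solvable.*

*The solution is then unique.*

The equivalence of 2 and 3 is Song's theorem. The stability of $X$ alone does not suffice (§6.3).

For a stratum $Y$ with index set $I$, put $Y^\circ=Y\setminus\bigcup_{j\notin I}D_j$ and $t_I=(t_i)_{i\in I}$. For a function $g$ of $\tau\in(0,\infty)^I$ and a symmetric matrix $A$, set
$$A[g]=D^2g-\operatorname{diag}(Dg),\qquad H(A)=\sum_{i\in I}b_i(A^{-1})_{ii},$$
with $H(A)=+\infty$ unless $A>0$.

**Theorem 2.** *Let $\omega=\omega_0+dd^cu$ be the solution of Theorem 1, and let $Y\ne X$ be a stratum.*

1. *The J-equation for the metric induced by $\chi$ on $Y^\circ$ has a solution of Poincaré type.*
2. *There is a viscosity solution $G_Y$ of $H(A[G_Y])=c-c_Y$ on $(0,\infty)^I$ such that, near $Y$,*
$$u=G_Y(t_I)+O\Big(1+\sum_{j\notin I}t_j\Big).$$
*If $I=\{i\}$, then $G_Y(\tau)=-b_i\tau/(c-c_Y)$.*
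3. *Suppose that $u=-\sum_{i\in I}a_it_i+o(t)$ near some point of $Y^\circ$, with constants $a_i$. Let $Y_i$ be the component of $D_i$ containing $Y$. Then*
$$c-c_Y=\sum_{i\in I}(c-c_{Y_i}).$$

The last identity already fails on $\mathbb P^1\times\mathbb P^1$ (§6.3). So the expected equations on the strata do hold, but the product asymptotics do not.

This is also the main difficulty in Theorem 1: in general no product model solves the equation asymptotically at a crossing. We first find a solution with weak bounds, through a perturbed equation in the manner of Tian–Yau [TY] and Auvray [Au1]. We then improve the bounds one stratum at a time. The barriers combine the solution on $Y^\circ$, the function $G_Y$, and a correction term that keeps the deeper strata from interfering.

Part 1 contains preliminaries, and part 2 proves necessity and uniqueness. Part 3 constructs a subsolution and part 4 the solution with weak bounds. Part 5 solves the equation for $G_Y$, and part 6 completes the proofs. We do not know whether Theorem 1 holds for every $\chi\in\mathcal P_\beta$, split or not.

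## 1. Preliminaries

### 1.1 Poincaré type metrics

The manifold $X^\circ$ is covered by *quasi-coordinate* polydiscs of fixed size. In them a Poincaré type metric is uniformly equivalent to the Euclidean one and has bounded derivatives [TY, Au1]. Hölder norms and local elliptic estimates refer to these polydiscs. Norms of forms are taken with respect to $\chi$.

The form $\Theta_j=dd^c\rho_j$ is smooth on $X$, so $dd^c\rho$ is bounded. Put $\kappa_j=i\partial t_j\wedge\bar\partial t_j$. This form is bounded, and its norm is bounded below near $D_j$. Direct computation gives
$$dd^c\,g(t_I)=\sum_{i,l\in I}A[g]_{il}\;i\partial t_i\wedge\bar\partial t_l+\sum_{i\in I}g_i\,e^{-t_i}\Theta_i\tag{1.1}$$
and, as in [Au1, §1.1],
$$-dd^c\log(\lambda+\rho_j)=\frac{\rho_j^2}{(\lambda+\rho_j)^2}\kappa_j-\frac{\Theta_j}{\lambda+\rho_j}\ \ge\ \frac14\mathbf 1_{\{\rho_j\ge\lambda\}}\kappa_j-\frac C\lambda\omega_0 .\tag{1.2}$$

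**Lemma 1.1.** *Let $V\not\subset D$ be an irreducible subvariety of dimension $p$, and let $\omega\in\mathcal P_\alpha$, $\chi\in\mathcal P_\beta$. Then*
$$\int_{V\setminus D}\omega^p=\alpha^p\cdot V,\qquad\int_{V\setminus D}\chi\wedge\omega^{p-1}=\beta\cdot\alpha^{p-1}\cdot V.$$

*Proof.* The regularized maximum of the model potential and $-R$ is smooth and $\omega_0$-psh on $X$. Letting $R\to\infty$, we see that $V\setminus D$ has finite volume. Each integrand differs from its smooth counterpart by the differential of a bounded form. We conclude as in Gaffney's theorem [Ga], with cut-offs $\zeta(t/R)$, whose gradients are $O(1/R)$. $\square$

The same cut-offs justify the integrations by parts below, since $t$ is integrable on $X^\circ$.

### 1.2 Linear algebra

Let $P_\chi(\omega)$ be the maximum, over complex hyperplanes of the tangent space, of the trace of the restriction of $\chi$ with respect to that of $\omega$. It is the sum of the $n-1$ largest eigenvalues of $\chi$ with respect to $\omega$. Both $\operatorname{tr}_\omega\chi$ and $P_\chi(\omega)$ are convex and decreasing in $\omega>0$, and increasing in $\chi$. The cone condition $c\,\omega^{n-1}-(n-1)\chi\wedge\omega^{n-2}>0$ means $P_\chi(\omega)<c$. Moreover,
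$$\operatorname{tr}_\omega\chi\le c\ \text{ and }\ \omega\le K\chi\quad\Longrightarrow\quad P_\chi(\omega)\le c-1/K.\tag{1.3}$$

**Lemma 1.2.** *Let $\xi_j$ be $(1,0)$-covectors and $k_j=i\xi_j\wedge\bar\xi_j$.*

(a) *$P_{\chi+\sum b_jk_j}(\omega+\Lambda\sum k_j)\le P_\chi(\omega)+\sum b_j/\Lambda$.*

(b) *If $K^{-1}\chi\le\omega\le K\chi$ and $|\xi_1|\ge K^{-1}$, then $\operatorname{tr}_{\omega+\Lambda k_1}\chi\le P_\chi(\omega)+C_K/\Lambda$.*

(c) *Let $M,B$ be Hermitian matrices between $K^{-1}$ and $K$. Let $\Gamma\ge0$ with $0<\|\Gamma\|\le K\eta$, and let $E,E'$ be Hermitian with norms at most $K\eta\|\Gamma\|$. If $\eta$ is small in terms of $K$ and $n$, then*
$$\operatorname{tr}_{M+\Gamma+E}(B+E')<\operatorname{tr}_MB<\operatorname{tr}_{M-\Gamma+E}(B+E').$$

*Proof.* For (a), $|\xi_j|^2\le1/\Lambda$ in the enlarged metric. For (b), the inverse of $\omega+\Lambda k_1$ is within $C_K/\Lambda$ of the inverse of $\omega|_{\ker\xi_1}$. For (c), the derivative of the trace in the direction $\Gamma$ is at most $-\|\Gamma\|/C_K$, and all other terms in Taylor's formula are $O(\eta\|\Gamma\|)$. $\square$

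### 1.3 Neighbourhoods of the strata

From now on $\chi$ is split. By interpolation, after decreasing $\gamma<1$, the estimate on $w-w\circ\pi_j$ also holds for two derivatives.

Let $Y$ be a stratum with index set $I$. For large $T$, let $N_Y(T)$ be the part of $\{t_i\ge T\text{ for all }i\in I\}\cap X^\circ$ lying near $Y$, and put $N_X(T)=X^\circ$. Its boundary in $X^\circ$ lies in $\bigcup_{i\in I}\{t_i=T\}$. For $i\in I$, let $Y^i$ be the stratum with index set $I\setminus\{i\}$ containing $Y$. We write
$$r_Y=\sum_{j\notin I}t_j,\qquad e_Y=\sum_{i\in I}e^{-\gamma t_i}.$$
The form
$$\chi_Y=\Big(\chi_0+dd^c\Big(w-\sum_{j\notin I}b_jt_j\Big)\Big)\Big|_{Y^\circ}$$
is the limit of the restrictions of $\chi$ to slices parallel to $Y$. It is a split metric for the pair $(Y,\sum_{j\notin I}D_j\cap Y)$.

In an adapted chart let $\pi$ be the projection onto $Y$. Consider the coframe formed by the $\partial t_i$, $i\in I$, and the pull-back of a $\chi_Y$-unitary coframe. In this coframe,
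$$\chi=\operatorname{diag}(b_i)\oplus\chi_Y+O(e_Y).\tag{1.4}$$

Let $v$ be a function on $Y^\circ$ with $dv\in C_b^\infty$. Patch the functions $v\circ\pi$ by a smooth partition of unity, obtaining a function $\tilde v$ on $N_Y(T)$. The projections of two charts differ by $O(\sum_{i\in I}|z_i|)$, and this difference is multiplicative in the coordinates defining the other $D_j$. By the Cauchy estimates in quasi-coordinates, $\tilde v-v\circ\pi$ is therefore $O(e_Y)$ together with its derivatives. Hence $d\tilde v\in C_b^\infty$ and $|\tilde v|\le C(1+r_Y)$. By (1.1),
$$\omega_0+dd^c\big(g(t_I)+\tilde v\big)=A[g]\oplus(\omega_0|_Y+dd^cv)+O\big((1+|Dg|)e_Y\big).\tag{1.5}$$

## 2. Necessity and uniqueness

### 2.1 The equation induced on a component

We pass to a limit along the cusp, as in [Au2], and then average.

**Proposition 2.1.** *Suppose that $\omega=\omega_0+dd^cu\in\mathcal P_\alpha$ solves (J). Let $Y$ be a component of $D_1$. Then $c_Y<c$, and $\operatorname{tr}_{\bar\omega}\chi_Y=c_Y$ for some Poincaré type metric $\bar\omega$ on $Y^\circ$ in the class $\alpha|_Y$.*

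*Proof.* In adapted charts along $Y$, substitute $z_1=e^{-k\zeta/2}$, where $\zeta$ lies in the half-plane $\mathbb H=\{s=\operatorname{Re}\zeta>0\}$. Subtract from $u$ its value at $\zeta=1$ over a fixed point $y_0\in Y^\circ$. A change of chart moves $\zeta$ and the remaining coordinates by $o(1)$ as $k\to\infty$. So a subsequence converges in $C^\infty_{loc}$ to a function $v$ on $\mathbb H\times Y^\circ$. Since the period $4\pi i/k$ tends to $0$, we have $v=v(s,y)$.

Put $\kappa=-dd^c\log s=s^{-2}i\partial s\wedge\bar\partial s$, and denote $\omega_0|_Y$ again by $\omega_0$. The limits of the two metrics are
$$\chi_\infty=b_1\kappa+\chi_Y,\qquad\omega_\infty=\omega_0+dd^cv.$$
They are uniformly equivalent and satisfy $\operatorname{tr}_{\omega_\infty}\chi_\infty=c$. All derivatives of $v$ of positive order are bounded.

Let $\omega_s$ be the restriction of $\omega_\infty$ to a slice, let $\mathcal V=\alpha^{n-1}\cdot Y$, and set
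$$\mathcal F(s)=\int_{Y^\circ}v(s,\cdot)\Big(c\sum_{l=0}^{n-1}\omega_s^l\wedge\omega_0^{n-1-l}-n\chi_Y\wedge\sum_{l=0}^{n-2}\omega_s^l\wedge\omega_0^{n-2-l}\Big).$$
Multiply $c\,\omega_\infty^n=n\chi_\infty\wedge\omega_\infty^{n-1}$ by a test function of $s$ and integrate by parts on $(\mathbb H/i\mathbb Z)\times Y^\circ$. Since $\omega_0^n=\chi_Y\wedge\omega_0^{n-1}=0$ on $Y^\circ$, we obtain $\mathcal F''=nb_1\mathcal V/s^2$.

On the other hand, $|v(s,y)-v(s,y_0)|\le Cr_Y(y)+C$, which is integrable. Lemma 1.1 then gives
$$\mathcal F(s)=n\mathcal V(c-c_Y)\,v(s,y_0)+O(1).$$
In particular $\mathcal F=O(\log s)$ at infinity, so $\mathcal F=-nb_1\mathcal V\log s+\text{const}$. It follows that $c\neq c_Y$ and
$$v(s,y_0)=-a\log s+O(1),\qquad a=b_1/(c-c_Y).$$

Dilations of $\mathbb H$ preserve $\chi_\infty$. By convexity, the averages $v_R=R^{-1}\int_0^Rv(e^\theta s,y)\,d\theta$ satisfy $\operatorname{tr}_{\omega_0+dd^cv_R}\chi_\infty\le c$. They obey the same bounds as $v$, and $s\partial_sv_R\to-a$. Up to constants, a subsequence therefore converges to $-a\log s+\bar v(y)$. The limiting metric $a\kappa+\bar\omega$ is uniformly equivalent to $\chi_\infty$. Thus $a>0$, the metric $\bar\omega$ is of Poincaré type, and
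$$\operatorname{tr}_{\bar\omega}\chi_Y\le c-b_1/a=c_Y.$$
By Lemma 1.1 the two sides have the same integral against $\bar\omega^{n-1}$, so they are equal. $\square$

### 2.2 Proof of necessity and uniqueness

Assume that (J) has a solution $\omega\in\mathcal P_\alpha$. By Proposition 2.1 and induction on $n$, all strata contained in $D$ are stable, and assertion 1 of Theorem 2 holds.

Let $V\subsetneq X$ be irreducible. If $V$ lies in a component $Y$ of some $D_j$, then $c_V\le c_Y<c$. Otherwise (1.3) shows that the trace of $\chi$ along the regular part of $V\setminus D$ is at most $c-1/K$. Lemma 1.1 then gives $c_V<c$. Hence $X$ is stable.

If $\omega'=\omega+dd^cf$ is a second solution, put $\omega_\theta=\omega+\theta\,dd^cf$ and
$$\Psi=\int_0^1\big(c\,\omega_\theta^{n-1}-(n-1)\chi\wedge\omega_\theta^{n-2}\big)d\theta .$$
This form is closed and bounded, and it is positive by (1.3) and convexity. The two equations give $dd^cf\wedge\Psi=0$. Multiplying by $f$ and integrating by parts shows that $f$ is constant. $\square$

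## 3. Construction of a subsolution

In this part and the next, we only assume that $X$ is stable.

**Proposition 3.1.** *There exist $\underline\omega=\omega_0+dd^c\underline u\in\mathcal P_\alpha$, with $\underline u$ bounded above, and $\delta>0$ such that $P_\chi(\underline\omega)\le c-\delta$ on $X^\circ$ and $\operatorname{tr}_{\underline\omega}\chi\le c-\delta$ outside a compact set.*

We shall approximate $\chi$ by smooth metrics. We then need the cone condition with a margin that does not depend on the approximation.

### 3.1 A uniform margin in the compact case

The following proof is the argument of Collins and Székelyhidi [CS, §4], with attention to the dependence of the constants.

**Lemma 3.2.** *Let $n\ge2$. There is $\delta_0>0$ such that, for every smooth Kähler form $\chi'\in\beta$ on $X$, some Kähler form $\omega'\in\alpha$ satisfies $P_{\chi'}(\omega')\le c-\delta_0$.*

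*Proof.* By Song's theorem there is $\omega_*\in\alpha$ with $\operatorname{tr}_{\omega_*}\chi'=c$. Write $\omega_\varphi=\omega_*+dd^c\varphi$. Define functionals vanishing at $0$ by
$$d\mathcal E=\int\dot\varphi\,\omega_\varphi^n,\qquad d\mathcal J=\int\dot\varphi\,(n\chi'\wedge\omega_\varphi^{n-1}-c\,\omega_\varphi^n).$$
Solvability implies coercivity [CS], [ChG, Theorem 1.1]: there is $\delta_1>0$ with $\mathcal J\ge-\delta_1\mathcal E-C$ whenever $\sup\varphi=0$. Changing $\chi'$ or the base point changes these functionals by bounded amounts. So $\delta_1$ can be chosen independently of $\chi'$.

Set
$$F(\omega)=\operatorname{tr}_\omega\chi'-\eta\,\chi'^n/\omega^n,\qquad c'=c-\eta\,\beta^n/\alpha^n.$$
If $\eta$ is small in terms of $n$ and $c$, then $F$ is elliptic and convex on $\{\operatorname{tr}_\omega\chi'<2c\}$ [CS, Lemma 9]. On that set we may also assume $P_{\chi'}\le F$ and $\operatorname{tr}_\omega\chi'\le F+c/2$. Fix such an $\eta$ with $\eta\beta^n/\alpha^n<\delta_1$. It is independent of $\chi'$.

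Consider the flow $\dot\varphi=c'-F(\omega_\varphi)$ starting at $0$. The maximum principle preserves $F\le c$, hence $\operatorname{tr}_{\omega_\varphi}\chi'\le3c/2$. By convexity and the maximum principle, $\operatorname{tr}_{\chi'}\omega_\varphi$ grows at most exponentially. So the flow exists for all time, by the Evans–Krylov theorem (see [CS, Proposition 13]).

The functional
$$\mathcal J_\eta=\mathcal J-\eta\Big(\int\varphi\,\chi'^n-\frac{\beta^n}{\alpha^n}\mathcal E\Big)$$
is invariant under adding constants, and its derivative along the flow is $-\int\dot\varphi^2\omega_\varphi^n$. For $\sup\varphi=0$ it is at least $-(\delta_1-\eta\beta^n/\alpha^n)\mathcal E-C$. Hence there is a sequence of times along which $\dot\varphi\to0$ in $L^2(\chi'^n)$ and the normalized potentials converge in $L^1$ to some $\varphi_\infty$ of finite energy. By [GZ], $\varphi_\infty$ has zero Lelong numbers.

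Fix $\varepsilon>0$. Cover $X$ by finitely many coordinate balls $B'_a\Subset B_a$. Choose them so that, near $\overline{B_a}$, we have $\omega_*=dd^ch_a$ and $\chi_a\le\chi'\le(1+\varepsilon)\chi_a$ with $\chi_a$ constant. Let $v_{a,r}$ be the convolution of $h_a+\varphi_\infty$ at scale $r$. Along the flow $P_{\chi_a}(\omega_\varphi)\le c'+|\dot\varphi|$. Jensen's inequality and passage to the limit give
$$P_{\chi_a}(dd^cv_{a,r})\le c',\qquad dd^cv_{a,r}\ge\chi_a/2c .$$
Since the Lelong numbers vanish, the differences between the functions $v_{a,r}-h_a$ tend uniformly to zero on overlaps as $r\to0$ [BK, Lemma 4].

Take $\zeta_a\le 0$ equal to $0$ on $B'_a$ and to $-1$ near $\partial B_a$. Choose $\varepsilon'$ small, and then $r$ small. A regularized maximum of the functions $v_{a,r}-h_a+\varepsilon'\zeta_a$ is then a smooth function on $X$. By convexity, its Kähler form satisfies $P_{\chi'}\le(1+\varepsilon)^2c'$. We may therefore take $\delta_0=(c-c')/2$. $\square$

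### 3.2 Capping the cusps

**Lemma 3.3.** *There is $m>0$ with the following property. For all $\varepsilon,R_0>0$ there are $R_j\ge R_0$ and a smooth Kähler form $\chi'\in\beta$ on $X$ such that*
$$\chi'\ge m\omega_0,\qquad\chi\le(1+\varepsilon)\chi'+\sum_j2b_j\mathbf 1_{\{\rho_j\ge R_j\}}\kappa_j .$$

*Proof.* Let $\zeta$ be a cut-off equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. In an adapted chart, apply to $w$ successively the operators
$$f\mapsto f+\zeta\big(\log(-\log|z_j|^2)-T\big)\,(f\circ\pi_j-f).$$
Near each point of $D$, the result is independent of the coordinates $z_j$ vanishing there and smooth in the others. It differs from $w$ by $O(e^{-\gamma T})$ in $C^2_b$. Patching these functions, we may assume that $w$ is smooth on $X$, at the cost of a factor arbitrarily close to $1$. We absorb $w$ in $\chi_0$.

We now remove one cusp. Write $\chi=\chi_1-b_1dd^ct_1$ and $\hat\omega=\omega_0+\sum_{j\ge2}\kappa_j$, and suppose $\chi\ge m_1\hat\omega$. The form $\chi_1$ is bounded with respect to $\hat\omega$. Near $D_1$ it is at least $\frac34m_1\hat\omega$ on $\ker\partial\rho_1$, and the $\hat\omega$-norm of $|\sigma_1|\partial\rho_1$ is bounded below. So for large $K$,
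$$\chi_1+b_1Ke^{-\rho_1}i\partial\rho_1\wedge\bar\partial\rho_1\ge\tfrac23m_1\hat\omega\quad\text{near }D_1 .$$

For large $R_1$, choose a smooth function $\phi$ such that:

- $\phi(x)=-\log x$ for $x\le R_1$;
- $\phi''(x)\ge Ke^{-x}$ for $x\ge R_1$, with equality for large $x$;
- $\int_{R_1}^\infty\phi''=1/R_1$.

Then $|\phi'|\le1/R_1$ on $[R_1,\infty)$. Also $\phi(\rho_1)=\text{const}+K|\sigma_1|^2$ near $D_1$, so $\phi(\rho_1)$ is smooth on $X$. For large $R_1$, the form $\chi^{new}=\chi_1+b_1dd^c\phi(\rho_1)$ satisfies
$$\chi^{new}\ge\tfrac12m_1\hat\omega,\qquad\chi\le\chi^{new}+\frac C{R_1}\omega_0+b_1\mathbf 1_{\{\rho_1\ge R_1\}}\kappa_1 .$$
It has the same shape as $\chi$, with $D_1$ removed. Repeating this $N$ times proves the lemma. $\square$

### 3.3 Proof of Proposition 3.1

Suppose $n\ge2$. Take $\chi'$ from Lemma 3.3 and $\omega'$ from Lemma 3.2. Then $\omega'\ge\chi'/c\ge(m/c)\omega_0$. By (1.2),
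$$\omega''=\omega'-\Lambda\sum_j dd^c\log(R_j+\rho_j)\ \ge\ \Big(1-\frac{C\Lambda}{R_0}\Big)\omega'+\frac\Lambda4\sum_j\mathbf 1_{\{\rho_j\ge R_j\}}\kappa_j ,$$
with $C$ independent of all the choices. Lemma 1.2(a) gives
$$P_\chi(\omega'')\le\frac{(1+\varepsilon)(c-\delta_0)}{1-C\Lambda/R_0}+\frac{8\sum b_j}{\Lambda}.$$
Choose $\Lambda$ large, $\varepsilon$ small, and then $R_0$ large. Then $\omega''\in\mathcal P_\alpha$ and $P_\chi(\omega'')\le c-\delta_0/2$. If $n=1$, then $P_\chi=0$ and we let $\omega''$ be the model metric.

Finally, put $\underline\omega=\omega''-\Lambda'\sum dd^c\log(\lambda+\rho_j)$ with $1\ll\Lambda'\ll\lambda$. By (1.2) the cone condition persists with a smaller margin. Lemma 1.2(b) gives the bound on the trace wherever some $\rho_j\ge\lambda$. $\square$

## 4. A solution with weak bounds

**Proposition 4.1.** *Equation (J) has a smooth solution $\omega=\omega_0+dd^cu$ on $X^\circ$ such that*
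$$|u|+\log\operatorname{tr}_\chi\omega\le Ct .$$

### 4.1 Second order inequalities

The next lemma is a form of the estimate of [SW]; compare [CS, §3].

**Lemma 4.2.** *On an open subset of $X^\circ$, let $\omega=\omega_0+dd^cu>0$ satisfy*
$$\operatorname{tr}_\omega\chi+f\chi^n/\omega^n=a,\qquad c\le a\le K,$$
*with $a$ constant. Assume either that $f=0$, or that $0<f\le K$ and $\operatorname{tr}_\chi dd^c\log f\ge-K$. Let $-L$ be the linearization of the left side in $\omega$, and put $S=\operatorname{tr}_\chi\omega$. Let $\psi$ satisfy $\omega_0+dd^c\psi>0$ and $P_\chi(\omega_0+dd^c\psi)\le c-\delta$. Then, for some $C=C(K,\delta,\chi)$,*
$$|L\rho|\le C,\qquad L\log S\ge-C,\qquad L(\psi-u)\ge\delta/2\ \text{ wherever }S\ge C .$$

*Proof.* Take normal coordinates for $\chi$ in which $\omega=(g_{i\bar j})$ is diagonal, with eigenvalues $1/\mu_i$ and $\mu_1\ge\dots\ge\mu_n$. Put $q=f\prod\mu_i$. The coefficients of $L$ are $F^i=\mu_i^2+q\mu_i\le2K^2$, which gives the first bound.

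Apply $\sum_k\partial_k\partial_{\bar k}$ to the equation and discard nonnegative terms. This gives
$$\sum_{i,k}F^ig_{i\bar ik\bar k}\ge\sum_{i,j,k}F^i\mu_j|g_{i\bar jk}|^2-C .$$
By the Kähler identities, the left side is $LS+O(S)$, and
$$|S_i|^2=\Big|\sum_kg_{i\bar kk}\Big|^2\le S\sum_k\mu_k|g_{i\bar kk}|^2 .$$
Since $S\ge1/K$, the second bound follows.

Let $p_i$ be the diagonal entries of $\omega_0+dd^c\psi$. We have $\sum_{i<n}1/p_i\le c-\delta$ and $\mu_i^2p_i\ge2\mu_i-1/p_i$. Therefore
$$L(\psi-u)\ge2\sum_{i<n}\mu_i-(c-\delta)-\sum_i\mu_i-nq\ \ge\ \delta-2\mu_n-(n+1)q .$$
Both $\mu_n$ and $q$ are $O(1/S)$. $\square$

### 4.2 Proof of Proposition 4.1

Choose $a_0>c$ with $a_0\ge1+\sup\operatorname{tr}_{\underline\omega}\chi$. Define $h\in C_b^\infty$ by $e^h\chi^n/\underline\omega^n=a_0-\operatorname{tr}_{\underline\omega}\chi$. For $c<a\le a_0$, consider
$$\operatorname{tr}_{\omega_\varphi}\chi+e^{\varphi+h}\frac{\chi^n}{\omega_\varphi^n}=a,\qquad\omega_\varphi=\underline\omega+dd^c\varphi>0,\quad\varphi\in C_b^\infty.\tag{$E_a$}$$
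The function $0$ solves $(E_{a_0})$. The linearization at a solution is $-L+q$ with $\inf q>0$. It is invertible on the quasi-coordinate Hölder spaces, by exhaustion, the maximum principle and Schauder estimates [TY]. So the set of admissible $a$ is open.

Let $\varphi$ be a solution and $m=\inf\varphi$. Note that $\omega_\varphi\ge\chi/a_0$. The constants $C$ below are independent of $a$.

*Upper bound.* Evaluate $(E_a)$ at a maximum of $\varphi-\varepsilon\rho$ and let $\varepsilon\to0$. Since $a\le a_0$, we get $\varphi\le0$. Hence Lemma 4.2 applies with $f=e^{\varphi+h}$ and $\psi=\underline u$.

*Second order bound.* For a large fixed $B$, Lemma 4.2 gives $S\le C$ at a maximum of $\log S-B\varphi-\varepsilon\rho$. Letting $\varepsilon\to0$, we obtain
$$S\le Ce^{B(\varphi-m)}.\tag{4.1}$$

*Growth.* We claim that
$$0\le\varphi-m\le Ct.\tag{4.2}$$
Let $Z\subset X^\circ$ be a compact set outside which $\operatorname{tr}_{\underline\omega}\chi\le c-\delta$. If $\min_Z\varphi>m$, the minima of $\varphi+\varepsilon\rho$ lie outside $Z$ for small $\varepsilon$. The equation there gives $c\le c-\delta+Ce^m$ in the limit. So $m\ge-C$, and (4.2) holds.

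Otherwise $\varphi(x_0)=m$ for some $x_0\in Z$. By (4.1), the nonnegative function $\min(\varphi-m,1)$ has Laplacian at most $C$ in the weak sense, and it vanishes at $x_0$. Apply the weak Harnack inequality [GT, Theorem 8.18] on a small ball of fixed radius about $x_0$. It shows that $\varphi\le m+1$ on a subset of that ball of volume at least $1/C$.

Now $\underline u+\varphi$ is bounded above, so it extends to an $\omega_0$-psh function on $X$. Such functions, normalized by their supremum, are bounded in $L^1$. Hence $\sup(\underline u+\varphi)\le m+C$. This gives (4.2), because $-\underline u\le Ct$.

*The constant $m$.* By Lemma 1.1,
$$\int_{X^\circ}e^{\varphi+h}\chi^n=(a-c)\,\alpha^n.\tag{4.3}$$
Since $\varphi\le\min(0,m+Ct)$, dominated convergence bounds $m$ from below as long as $a$ stays away from $c$. Then $\varphi$ and $S$ are bounded. The Evans–Krylov theorem, in the form of [TWWY], and Schauder estimates bound $\varphi$ in $C_b^\infty$. So $(E_a)$ is solvable for all $a\in(c,a_0]$.

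As $a\to c$, (4.3) forces $m\to-\infty$. By (4.1), (4.2) and the same local estimates, a subsequence of $\underline u+\varphi-m$ converges in $C^\infty_{loc}$, while $e^{\varphi+h}\to0$ locally uniformly. The limit is the required function $u$. $\square$

## 5. The model equation on an orthant

Assume from now on that all strata are stable. Put $\ell_Y=c-c_Y$. Then $\ell_Y>\ell_{Y^i}\ge0$ for $i\in I$. We write $\tau^i$ for $\tau$ with its $i$-th coordinate omitted.

**Proposition 5.1.** *Set $g_X=0$. For each stratum $Y\ne X$ there are a viscosity solution $G_Y$ of $H(A[G_Y])=\ell_Y$ on $(0,\infty)^I$ and functions $g_Y$, $g_Y^+$ at bounded distance from $G_Y$, such that:*

(i) *$g_Y$ is smooth on $(0,\infty)^I$, its derivatives of positive order are bounded, and $H(A[g_Y])\le\ell_Y$;*

(ii) *$-C(1+\tau_i)\le g_Y(\tau)-g_{Y^i}(\tau^i)\le C$ for $i\in I$;*

(iii) *$g_Y^+$ is Lipschitz on some $(T,\infty)^I$, the function $g_Y^+-|\tau|^2$ is concave, and $H(A[g_Y^+])\ge\ell_Y$ wherever $g_Y^+$ is twice differentiable.*

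*Proof.* We use induction on $|I|$ and Perron's method [CIL]. Put $\ell=\ell_Y$ and $\mathcal O(\tau)=\min_ig_{Y^i}(\tau^i)$. Let $\mathcal S$ be the set of smooth functions $v$ on $(0,\infty)^I$ with
$$H(A[v])\le\ell,\qquad v\le\mathcal O,$$
and define $G=G_Y=\sup_{\mathcal S}v$.

Since $H$ is convex and decreasing, the differential inequality is preserved by translations, averages and regularized maxima. We use a regularized maximum $M_\eta$ with $\max\le M_\eta\le\max+\eta$, which equals $\max$ when its arguments differ by at least $2\eta$.

*Step 1: lower bound.* For large $K$, and then large $C_0$, the functions
$$v_i(\tau)=g_{Y^i}(\tau^i)-K\tau_i-C_0$$
belong to $\mathcal S$. Indeed $H(A[v_i])\le\ell_{Y^i}+b_i/K\le\ell$. For $j\ne i$, the inequality $v_i\le g_{Y^j}$ follows from (ii) for $Y^i$ and for $Y^j$, since $(Y^i)^j=(Y^j)^i$. We also take $K$ larger than the Lipschitz constants of all the $g_{Y^j}$.

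*Step 2: upper bound.* In the variables $s_i=e^{\tau_i}$ we have $A[v]_{il}=s_is_l\,\partial_{s_i}\partial_{s_l}v$. So every $v\in\mathcal S$ is convex in $s$, and $G$ is continuous.

Moreover $A[v]_{ii}\ge b_i/\ell$. Hence $v+b_i\tau_i/\ell$ is convex in $s_i$. It is bounded above by $O(\log s_i)$ at infinity, so it is nonincreasing in $s_i$. Thus $G$ is nonincreasing in each variable, and
$$v_i\le G\le g_{Y^i}(\tau^i)-b_i\tau_i/\ell.\tag{5.1}$$
In particular $G<\mathcal O$. When $|I|=1$, the right side of (5.1) belongs to $\mathcal S$, so it equals $G$.

If $v,v'\in\mathcal S$, then $M_\eta(v,v')-\eta\in\mathcal S$. By compactness, $G$ is therefore a locally uniform limit of elements of $\mathcal S$. In particular it is a viscosity subsolution.

*Step 3: Lipschitz bound at large scales.* Let $v\in\mathcal S$ and $h>0$, and let $\mathbf e_i$ be the $i$-th basis vector. On $\{\tau_i>h\}$ put
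$$v'(\tau)=v(\tau-h\mathbf e_i)-Kh-C_1,\qquad C_1=C_0+K+2 .$$
The choice of $K$ gives $v'\le\mathcal O$. For $h<\tau_i\le h+1$ we have $v'\le g_{Y^i}-Kh-C_1\le v_i-2$. So $M_1(v',v_i)-1$, extended by $v_i-1$ to $\{\tau_i\le h\}$, belongs to $\mathcal S$. Taking the supremum over $v$ gives $G(\tau+h\mathbf e_i)\ge G(\tau)-Kh-C_1-1$. Together with monotonicity, this yields
$$|G(\tau)-G(\tau')|\le C(1+|\tau-\tau'|).\tag{5.2}$$

Let $g_Y(\tau)=\int G(\tau+\tau')\varrho(\tau')\,d\tau'$, where $\varrho$ is a smooth probability density with compact support in $(0,1)^I$. By (5.2), $g_Y-G$ and the derivatives of $g_Y$ are bounded. The inequality in (i) holds for the mollified elements of $\mathcal S$ and passes to the limit. Assertion (ii) follows from (5.1).

*Step 4: $G$ is a supersolution.* Suppose that a smooth function $\phi$ touches $G$ from below at $\tau_0$, with $H(A[\phi])<\ell$ there. Subtract $|\tau-\tau_0|^4$ from $\phi$. On a small ball $U$ about $\tau_0$, and for small $\eta>0$, we then have
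$$H(A[\phi])\le\ell,\qquad\phi\le G\le\mathcal O-3\eta,$$
and $\phi\le G-6\eta$ near $\partial U$. Choose $v\in\mathcal S$ with $v\ge G-\eta$ on $U$. The function $M_\eta(v,\phi+2\eta)$, extended by $v$ outside $U$, lies in $\mathcal S$ and exceeds $G$ at $\tau_0$. This is a contradiction.

Finally, put
$$g_Y^+(\tau)=\inf_{\tau'}\big(G(\tau')+|\tau-\tau'|^2\big).$$
By (5.2), when all $\tau_i$ are large the infimum is attained within a bounded distance of $\tau$. So $g_Y^+$ is Lipschitz, $g_Y^+-G$ is bounded, and $g_Y^+-|\tau|^2$ is concave. A test function touching $g_Y^+$ from below has a translate touching $G$ from below. This proves (iii). $\square$

## 6. Uniform bounds and conclusion

### 6.1 The correction term

Fix a stratum $Y\ne X$ and write $r=r_Y$. For a semipositive form $\Gamma$, put $|\Gamma|=\operatorname{tr}_\chi\Gamma$. The function $W$ below grows like $\Lambda r$ on the boundary of $N_Y(T)$, and its Hessian has a favourable sign throughout.

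**Lemma 6.1.** *Let $\Lambda\ge1$ and $0<\eta<1$. For all large $T$ there are a smooth function $W$ on $N_Y(T)$ with $dW\in C_b^\infty$, a semipositive $(1,1)$-form $\Gamma$ (not necessarily continuous), and $\gamma'\in(0,1)$, such that:*

(a) *$0\le W\le\Lambda r+C$, and $W\ge\Lambda r-C$ on $\partial N_Y(T)$;*

(b) *$dd^cW\le-\Gamma+\eta|\Gamma|\chi$;*

(c) *$e_Y/\eta\le|\Gamma|\le\eta$, and $|\Gamma|\ge C^{-1}\rho^{-\gamma'}$.*

*Proof.* With parameters $\lambda\ge1$ and $\mu,\nu\in(0,1)$, set
$$w_i=\Lambda\sum_{j\notin I}\log(\lambda+\rho_j)-\nu t_i,\qquad W_1=\frac1\mu\log\Big(1+\sum_{i\in I}e^{\mu w_i}\Big).$$
Let $\theta_i=e^{\mu(w_i-W_1)}$ and $\theta=\sum\theta_i\le1$. Put $\Sigma=\sum_{j\notin I}\mathbf 1_{\{\rho_j\ge\lambda\}}\kappa_j$. By (1.2),
$$dd^cW_1\le\sum_i\theta_i\big(dd^cw_i+\mu\,i\partial w_i\wedge\bar\partial w_i\big)\le-\frac{\theta\Lambda}4\Sigma+C\theta\Big(\frac\Lambda\lambda+\nu+\mu\Lambda^2\Big)\chi,\tag{6.1}$$
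where $C$ is independent of the parameters.

Set $\Gamma_1=\eta'\theta\Sigma$, with $\eta'\le1/4$ so small that $|\Gamma_1|\le\eta/2$. Where some $\rho_j\ge\lambda$ with $j\notin I$, we have $|\Gamma_1|\ge\eta'\theta/C$, provided $\lambda$ is large. Fix $\lambda$ large and $\mu,\nu$ small, so that the last term of (6.1) is at most $\eta|\Gamma_1|\chi$ on this set. On the complementary set $r$ is bounded, so $\theta\le C\sum_{i\in I}e^{-\mu\nu t_i}$.

Now choose $0<\gamma'<\min(\gamma,\mu\nu)$ and put $W_2=\sum_{i\in I}(1-e^{-\gamma't_i})$. By (1.1),
$$dd^cW_2=-\Gamma_2+O\Big(\sum_{i\in I}e^{-t_i}\Big),\qquad\Gamma_2=(\gamma'+\gamma'^2)\sum_{i\in I}e^{-\gamma't_i}\kappa_i .$$
For large $T$ we have $|\Gamma_2|\le\eta/2$, and both $e_Y$ and the sum of the remaining errors are at most $\eta|\Gamma_2|$. So $W=W_1+W_2$ and $\Gamma=\Gamma_1+\Gamma_2$ satisfy (b) and (c).

For (a), note that $W_1-\max(0,\max_iw_i)$ is nonnegative and bounded, and that $w_i\ge\Lambda r-\nu T$ on $\{t_i=T\}$. $\square$

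### 6.2 Induction on the strata

We prove existence in Theorem 1 by induction on $n$. The strata of a stratum are stable. So for each $Y\ne X$ we may assume that there is a Poincaré type metric $\omega_Y=\omega_0|_Y+dd^cu_Y$ on $Y^\circ$ with $\operatorname{tr}_{\omega_Y}\chi_Y=c_Y$. If $Y$ is a point, we take $u_Y=0$.

Let $\omega=\omega_0+dd^cu$ be given by Proposition 4.1, and put $S=\operatorname{tr}_\chi\omega$. Recall that $\omega\ge\chi/c$.

**Proposition 6.2.** *For every stratum $Y$ there is $T$ such that*
$$|u-g_Y(t_I)|+\log S\le C(1+r_Y)\quad\text{on }N_Y(T).\tag{6.2}$$

*Proof.* For $Y=X$ this is Proposition 4.1. Suppose it holds for all the $Y^i$, and write $N=N_Y(T)$ and $r=r_Y$.

A point of $\partial N$ has $t_i=T$ for some $i\in I$, and there $r_{Y^i}=r+T$. By (6.2) for $Y^i$ and Proposition 5.1(ii),
$$|u-g_Y(t_I)-\tilde u_Y|+\log S\le C_1r+C_T\quad\text{on }\partial N,\tag{6.3}$$
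where $C_1\ge1$ does not depend on $T$.

Choose $\eta$ small in terms of the bounds on $g_Y$, $g_Y^+$, $u_Y$ and $\chi$, as needed for Lemma 1.2(c) below. Take $T$ and $W$ from Lemma 6.1 with $\Lambda=2C_1$, and define
$$\psi^-=g_Y(t_I)+\tilde u_Y-W,\qquad\psi^+=g_Y^+(t_I)+\tilde u_Y+W .$$
By (6.3) and Lemma 6.1(a),
$$u-\psi^-\ge C_1r-C,\qquad u-\psi^+\le C\qquad\text{on }\partial N.\tag{6.4}$$
In the following matrix inequalities we use the coframe of §1.3. The constants in $O(\eta|\Gamma|)$ do not depend on $\eta$, $\Lambda$ or $T$.

*Lower bound.* The matrix $M=A[g_Y]\oplus\omega_Y$ is uniformly positive and bounded. The trace of $\operatorname{diag}(b_i)\oplus\chi_Y$ with respect to $M$ is at most $\ell_Y+c_Y=c$. By (1.5) and Lemma 6.1,
$$\omega_0+dd^c\psi^-\ge M+\Gamma-O(\eta|\Gamma|).\tag{6.5}$$
By (1.4) and Lemma 1.2(c), any form satisfying such an inequality is positive, and the trace of $\chi$ with respect to it is less than $c$.

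Suppose that $\inf_N(u-\psi^-)<\inf_{\partial N}(u-\psi^-)$. We have $u-\psi^-=O(t)=O(\log\rho)$. So for small $\varepsilon>0$, the function $u-\psi^-+\varepsilon\rho$ attains its minimum at an interior point $x_\varepsilon$. Comparison with a fixed point gives $\varepsilon\rho(x_\varepsilon)\le C\log\rho(x_\varepsilon)$. Since $\gamma'<1$, it follows that $\varepsilon\rho(x_\varepsilon)^{\gamma'}\to0$.

By Lemma 6.1(c), for small $\varepsilon$ we thus have $\varepsilon|dd^c\rho|\le\eta|\Gamma|$ at $x_\varepsilon$. At this point $\omega$ satisfies the inequality in (6.5), so $\operatorname{tr}_\omega\chi<c$. This contradicts (J). With (6.4), we conclude that $u\ge\psi^--C$ on $N$.

*Upper bound.* Suppose that $\sup_N(u-\psi^+)>\sup_{\partial N}(u-\psi^+)$. As before, $u-\psi^+-\varepsilon\rho$ has an interior maximum at a point $x_\varepsilon$ with $\varepsilon\rho(x_\varepsilon)^{\gamma'}\to0$.

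This function is locally semiconvex. By the theorems of Alexandrov and Jensen [CIL, Theorem A.2 and Lemma A.3], there are points arbitrarily close to $x_\varepsilon$ at which it is twice differentiable, with Hessian bounded above by an arbitrarily small constant. Since $t_I$ is a submersion, $g_Y^+$ is twice differentiable at the images of these points. At such a point, for small $\varepsilon$, (1.5) and Lemma 6.1 give
$$\omega\le M-\Gamma+O(\eta|\Gamma|),\qquad M=A[g_Y^+]\oplus\omega_Y .$$
The matrix $M$ is bounded above, because $g_Y^+$ is semiconcave and Lipschitz. It is uniformly positive, because $\omega\ge\chi/c$ and $\eta$ is small. By Proposition 5.1(iii), the trace of $\operatorname{diag}(b_i)\oplus\chi_Y$ with respect to $M$ is at least $c$. Lemma 1.2(c) now gives $\operatorname{tr}_\omega\chi>c$, a contradiction.

Hence $u\le\psi^++C$ on $N$. The two bounds prove $|u-g_Y(t_I)|\le C(1+r)$.

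*Second order bound.* The form $\omega_0+dd^c\psi^-$ is bounded. By (6.5) and (1.3), it satisfies $P_\chi\le c-\delta$ for some $\delta>0$. We can therefore apply Lemma 4.2 with $f=0$ and $\psi=\psi^-$.

For a large fixed $B\ge1$ and $0<\varepsilon\le1$, consider
$$Q=\log S-B(u-\psi^-)-\varepsilon\rho .$$
It tends to $-\infty$ along $D$, by Proposition 4.1. On $\partial N$ it is at most $C$, by (6.3) and (6.4). At an interior maximum, Lemma 4.2 gives $S\le C$, and then $Q\le C$ because $u\ge\psi^--C$. Letting $\varepsilon\to0$, we get
$$\log S\le C+B(u-\psi^-)\le C(1+r).\qquad\square$$

**End of the proof of Theorem 1.** Let $p\in X$, and let $Y$ be the smallest stratum through $p$. Some neighbourhood of $p$ meets $X^\circ$ inside $N_Y(T)$, and $r_Y$ is bounded on it. By Proposition 6.2 and compactness of $X$, the function $S$ is bounded on $X^\circ$. Since the $g_Y$ are Lipschitz, the oscillation of $u$ on quasi-coordinate polydiscs is also uniformly bounded.

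Thus $\omega$ is uniformly equivalent to $\chi$. The Evans–Krylov and Schauder estimates, applied on each polydisc to $u$ minus a constant, give $du\in C_b^\infty$. So $\omega\in\mathcal P_\alpha$. Necessity and uniqueness were proved in §2.2. $\square$

**Proof of Theorem 2.** Assertion 1 was proved in §2.2. Assertion 2 follows from uniqueness and Propositions 5.1 and 6.2, the case $|I|=1$ being in Step 2 of Proposition 5.1.

For assertion 3, let $t_i\to\infty$ while the other $t_j$ stay bounded. Assertion 2 for $Y_i$ gives $a_i=b_i/(c-c_{Y_i})$. Assertion 2 for $Y$ gives $G_Y(\tau)=-a\cdot\tau+o(|\tau|)$ when all the $\tau_i$ are large.

Fix $\varepsilon>0$ and let $\tau_0=(2R,\dots,2R)$. For large $R$, the functions
$$G_Y+a\cdot\tau\pm\varepsilon|\tau-\tau_0|^2/R$$
have respectively an interior minimum and an interior maximum on the ball of radius $R$ about $\tau_0$. The corresponding test functions have $A=\operatorname{diag}(a_i)+O(\varepsilon)$. The two viscosity inequalities give $\sum b_i/a_i=c-c_Y$ as $\varepsilon\to0$. This is the stated identity. $\square$

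### 6.3 Two examples

In both examples $H_1,H_2$ are the hyperplane classes of the two factors and $\alpha=H_1+H_2$. Products of Fubini–Study metrics solve the smooth J-equation, so $X$ is stable.

*The conditions on the strata are not automatic.* Take $X=\mathbb P^1\times\mathbb P^2$, $\beta=5H_1+H_2$, and the smooth divisor $D=\{x_0y_0+x_1y_1=0\}$. It contains the curve $V=\mathbb P^1\times\{[0:0:1]\}$, and
$$c_V=5>\tfrac{14}3=c_D .$$
So (J) has no Poincaré type solution for any split $\chi$.

*The solution need not be asymptotically a product.* Take $X=\mathbb P^1\times\mathbb P^1$ and $\beta=H_1+2H_2$, so that $c=3$. Let $D_1=\mathbb P^1\times\{0\}$ and let $D_2$ be the diagonal. Then $c_{D_1}=1$ and $c_{D_2}=3/2$. Curves are always stable, so Theorem 1 gives a solution for every split $\chi$. At the crossing point $Y$, however,
$$c-c_Y=3\ne\tfrac72=(c-c_{D_1})+(c-c_{D_2}).$$
By Theorem 2, the potential of the solution is not linear in $(t_1,t_2)$ there, even to leading order.
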